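\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}

\title{On the Coding Theorem for Lossy Packet Networks: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lun, M\'edard, Koetter, and Effros showed that random linear coding
achieves the min-cut capacity of a lossy packet network, wireline or
wireless, over any fixed finite field, provided only that the packets
received on each link have an average rate. We give a proof of this
theorem, in its full generality, that takes less than a page. We fix one
test vector, as in Haeupler's projection analysis, and divide time into a
constant number of blocks. The set of nodes that detect the test vector
must stand still in all but a few blocks. Until it reaches the sink, this
set is a cut, so standing still is very unlikely. A union bound finishes
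the proof. No flows, queues, fluid limits, or concentration inequalities
are needed.

The same bound yields the exact error exponent for Poisson traffic with
i.i.d.\ losses. Over a field of size $q$, the exponent agrees with the one
originally stated at rates of at least $1/q$ times capacity, and it is
strictly smaller at lower rates.
\end{abstract}

\section{Introduction}

A packet network offers a code very little regularity. Nodes transmit at
unrelated times, losses come in bursts and are correlated across links,
and one wireless transmission may be heard by several nodes. A basic
theorem of network coding, due to Lun, M\'edard, Koetter, and
Effros~\cite{lmk08}, says that none of this costs any rate. If every node
sends random linear combinations of whatever it has received, then each
sink can decode at any rate below its minimum cut. The field may be as
small as $\mathbb{F}_2$, and the reception processes need only have
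long-run average rates.

The statement concerns cuts, but the proof in~\cite{lmk08} goes through
flows. It decomposes a maximum flow into paths, assigns packets to the
paths at random, and defines a notion of innovative packet that keeps the
paths linearly independent. It then compares each path with a tandem of
queues, whose throughput is found from the fluid limit of a Skorohod
problem. Wireless networks require, in addition, flows on hypergraphs.

Later work has followed two other routes. One passes to a time-expanded
network, as in Wu~\cite{wu06} and in Haeupler, Kim, and
M\'edard~\cite{hkm11}. The latter authors prove optimality for every
schedule by a reduction to the random coding theorem of Ho et
al.~\cite{hmk06}. Their error probability is made small by enlarging the
field, and the minimum cut of the expanded network remains to be computed.
The other route, and the work closest to ours, is the projection analysis
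of Haeupler~\cite{hae11}. It follows the set of nodes holding an encoding
vector that is not orthogonal to a fixed test vector, counts the rounds in
which this set fails to grow, and takes a union bound over test vectors.
This works over every field. For round-based gossip, it gives stopping
times of the right order, including one in terms of the minimum cut, and
exact leading constants in some particular models. In the general
formulation of~\cite{hca12}, the rate at which the failure probability for
one test vector decays is a hypothesis, to be verified for each model.

We take the test vector, the growing set, and the union bound
from~\cite{hae11}. What we add is a way to obtain the sharp decay rate
from average rates alone: we count, in place of rounds, a \emph{fixed}
number of long blocks. A block in which the set does not grow costs a
factor $1/q$ for every packet crossing a cut, so no constant is lost. The
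number of patterns of such blocks does not grow with the length of the
message, so no tail estimate is needed. And only finitely many packet
counts are involved, so their convergence is immediate from the
hypothesis. These ideas also have older relatives. That the nodes able to
distinguish two messages form a cut is the basis of the random coding
arguments of Ahlswede, Cai, Li, and Yeung~\cite{acl00} and of Avestimehr,
Diggavi, and Tse~\cite{adt07}, and giving up a few blocks out of many is
familiar from their time-expanded constructions. There the blocks are part
of the code, whereas here they occur only in the analysis. Our proof uses
no result from any of these papers.

Sections~\ref{sec:scheme} and~\ref{sec:model} recall the scheme and the
model. Section~\ref{sec:theorems} contains the whole proof of the coding
theorems. Section~\ref{sec:exponents}, which is not needed for that proof,
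derives the error exponent for Poisson traffic. The appendix records the
converse and the extension to links with delay.

\section{Coding scheme}
\label{sec:scheme}

The scheme is that of~\cite{lmk08}; see also~\cite{cwj03}. Fix a finite
field $\mathbb{F}_q$. At time $0$, the source $s$ holds $K$ message
packets $w_1,\ldots,w_K \in \mathbb{F}_q^\lambda$, and the other nodes
hold nothing. Nodes keep every packet they receive. A node that holds
$y_1,\ldots,y_r$ and is due to inject a packet sends
$\sum_{l=1}^r \alpha_l y_l$, where the coefficients $\alpha_l$ are drawn
afresh, independently and uniformly from $\mathbb{F}_q$. An empty sum is
the zero packet.

Every packet thus has the form $\sum_k \gamma_k w_k$, and it carries its
\emph{global encoding vector} $\gamma \in \mathbb{F}_q^K$ in its header.
The message packets have the unit vectors as their global encoding
vectors. A sink decodes, by Gaussian elimination, once the global encoding
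vectors it holds span $\mathbb{F}_q^K$. Equivalently, \emph{a sink fails
to decode if and only if some nonzero $\mu \in \mathbb{F}_q^K$ satisfies
$\gamma\cdot\mu = 0$ for every packet that it holds.}

\section{Model}
\label{sec:model}

The network has a finite set $\mathcal{N}$ of $n$ nodes, and it may
contain cycles. As in~\cite{lmk08}, links are delay-free;
Appendix~\ref{app:delay} removes this convention.

A \emph{lossy wireline packet network} $(\mathcal{G},z)$ consists of a
directed graph $\mathcal{G}=(\mathcal{N},\mathcal{A})$ and a rate $z_{ij}$
for each arc. The number $A_{ij}(\tau)$ of packets received on arc $(i,j)$
up to time $\tau$ is finite and satisfies $A_{ij}(\tau)/\tau \to z_{ij}$
almost surely.

A \emph{lossy wireless packet network} $(\mathcal{H},z)$ has hyperarcs
$(i,J)$, with $i\in\mathcal{N}$ and $J\subset\mathcal{N}$, in place of
arcs. For $L \subset J$, the number $A_{iJL}(\tau)$ of packets injected on
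$(i,J)$ up to time $\tau$ and received by exactly the nodes in $L$ is
finite and satisfies $A_{iJL}(\tau)/\tau \to z_{iJL}$ almost surely.

These processes may be correlated in any way, in time and with one
another. Independent losses, Markov-modulated losses, and slotted Aloha
are all covered \cite[Section III]{lmk08}. We call the record of all
injections and receptions the \emph{schedule}, and we take simultaneous
injections in any order that it specifies. The schedule is independent of
the coding coefficients. This is implicit in~\cite{lmk08}, where the
processes are specified without reference to packet contents. Some such
condition is necessary, since otherwise a link could drop exactly those
packets that involve $w_1$.

A \emph{cut} between $s$ and a sink $t \ne s$ is a set
$Q\subset\mathcal{N}$ with $s\in Q$ and $t\notin Q$. We write
$\mathcal{Q}(s,t)$ for the set of these cuts. A packet \emph{crosses} $Q$
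if it is injected by a node in $Q$ and received by at least one node
outside $Q$. Let $N_Q(\tau)$ be the number of packets that cross $Q$ up to
time $\tau$. It is a finite sum of the counting processes above, so
\begin{equation}
\lim_{\tau\to\infty} \frac{N_Q(\tau)}{\tau} = z(Q) \qquad \text{a.s.},
\label{eqn:rate}
\end{equation}
where, in the wireline and wireless cases respectively,
\[
z(Q) := \sum_{\substack{(i,j)\in\mathcal{A} \\ i\in Q,\ j\notin Q}} z_{ij}
\qquad\text{and}\qquad
z(Q) := \sum_{\substack{(i,J)\in\mathcal{A} \\ i\in Q}}\
\sum_{\substack{L\subset J \\ L\not\subset Q}} z_{iJL}.
\]
The limit (\ref{eqn:rate}) is all that the coding theorems require of the
traffic.

\section{Coding theorems}
\label{sec:theorems}

We show that the scheme achieves every rate below
$C := \min_{Q\in\mathcal{Q}(s,t)} z(Q)$. The usual cut-set argument,
recalled in Appendix~\ref{app:converse}, shows that no code does better.

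\subsection{Wireline networks}

\subsubsection{Unicast connections}
\label{sec:unicast}

Two links in tandem, $1\to2\to3$, show the idea; this paragraph is
motivation only. Fix $\mu\neq0$ and call a packet marked if
$\gamma\cdot\mu\ne0$. Suppose that node 2 first receives a marked packet
at time $\sigma$, and that node 3 still has none at time $\Delta$. Then
about $z_{12}\sigma$ packets on the first link and $z_{23}(\Delta-\sigma)$
on the second were unmarked, although each had only a $1/q$ chance of
being so. Whatever $\sigma$ is, these number at least about
$\Delta\min(z_{12},z_{23})$, which outweighs the $q^K$ choices of $\mu$
when $K/\Delta<\min(z_{12},z_{23})$. The one difficulty is that $\sigma$
is random, and that a general network has such a time for every node. We
deal with it by discarding the blocks that contain these times.

Here is the complete argument for an arbitrary network. Let $0<R<C$, and
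let the sink $t$ attempt to decode at time $\Delta := K/R$. Fix an integer
$B>n$, not depending on $K$, such that
\[
R < (1-n/B)\,C.
\]
Put $\tau_b := b\Delta/B$. For $b=1,\ldots,B$, call $(\tau_{b-1},\tau_b]$
\emph{block} $b$, and let
\[
m_b := \min_{Q\in\mathcal{Q}(s,t)} \{N_Q(\tau_b)-N_Q(\tau_{b-1})\}
\]
be the least number of packets that cross any cut during that block. There
are finitely many cuts and blocks, so (\ref{eqn:rate}) gives
\begin{equation}
\lim_{K\to\infty} \frac{m_b}{\Delta} = \frac{C}{B}
\qquad\text{a.s., for each $b$.}
\label{eqn:blocks}
\end{equation}

Condition on the schedule, so that only the coefficients are random, and
fix a nonzero $\mu\in\mathbb{F}_q^K$. Call a packet \emph{marked} if its
global encoding vector satisfies $\gamma\cdot\mu\neq0$. Let $S_b$ be the
set of nodes that hold a marked packet at time $\tau_b$. The source holds
all the unit vectors and nodes keep their packets, so
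\[
s\in S_0\subset S_1\subset\cdots\subset S_B.
\]
Call block $b$ \emph{quiet} if $t\notin S_{b-1}$ and $S_b=S_{b-1}$. We
make three observations.

\emph{(i) A packet injected by a node that holds a marked packet is
unmarked with probability $1/q$, given all coefficients drawn earlier.}
Indeed, if the node holds packets with global encoding vectors
$\gamma^{(1)},\ldots,\gamma^{(r)}$, then the new packet has
$\gamma\cdot\mu=\sum_l\alpha_l\,(\gamma^{(l)}\cdot\mu)$. This is a nonzero
linear form in the fresh coefficients $\alpha_l$, so it is uniform on
$\mathbb{F}_q$.

\emph{(ii) Block $b$ is quiet with probability at most $q^{-m_b}$, given
all coefficients drawn up to time $\tau_{b-1}$.} These coefficients
determine $S_{b-1}$. If $t\in S_{b-1}$, the block is not quiet. Otherwise
$S_{b-1}$ is a cut, and the schedule specifies at least $m_b$ packets that
cross it during the block. The block is quiet only if all of them are
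unmarked, since each reaches a node outside $S_{b-1}$. Each is injected by
a node in $S_{b-1}$, so applying (i) to them in order gives the bound.

\emph{(iii) If $t\notin S_B$, then at least $B-n$ blocks are quiet.}
Indeed, a set of nodes can grow at most $n$ times.

Whether block $b$ is quiet is settled by time $\tau_b$. Hence, by (ii),
the blocks in any given set $I\subset\{1,\ldots,B\}$ are all quiet with
probability at most $\prod_{b\in I}q^{-m_b}$. If the sink fails to decode,
then $t\notin S_B$ for some nonzero $\mu$, and by (iii) some $B-n$ blocks
are quiet for that $\mu$. A union bound over $\mu$ and $I$ gives
\begin{equation}
\Pr(\text{$t$ fails to decode}\mid\text{schedule})
\le \sum_{|I|=B-n} q^{\,K-\sum_{b\in I}m_b}.
\label{eqn:main}
\end{equation}
The number of terms does not depend on $K$. By (\ref{eqn:blocks}), each
exponent, divided by $\Delta$, tends almost surely to $R-(1-n/B)C<0$. So
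the conditional probability tends to $0$ almost surely and, by bounded
convergence, the probability of error tends to $0$. This completes the
proof for unicast connections.

\subsubsection{Multicast connections}

The nodes behave in the same way whichever node is the sink. Given a set
of sinks $T$ and target rates $R_t$, we therefore apply the unicast result
to each $t\in T$ with $R=(1-\varepsilon)R_t$, and we add the finitely many
error probabilities. We have proved the following theorem, which is
\cite[Theorem 1]{lmk08}.

\begin{Thm}
\label{thm:wireline}
Let $(\mathcal{G},z)$ be a lossy wireline packet network with source $s$
and sinks $T$, and let $\mathbb{F}_q$ be any fixed finite field. Suppose
that
\[
0 < R_t \le \min_{Q\in\mathcal{Q}(s,t)}
\sum_{\substack{(i,j)\in\mathcal{A} \\ i\in Q,\ j\notin Q}} z_{ij}
\]
for all $t\in T$, and let $0<\varepsilon<1$. Under the scheme of
Section~\ref{sec:scheme}, the probability that every sink $t$ recovers all
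$K$ message packets by time $K/((1-\varepsilon)R_t)$ tends to $1$ as
$K\to\infty$.
\end{Thm}

\noindent\emph{Remark.} The proof is unchanged if nodes discard packets
whose global encoding vectors depend linearly on those already stored,
because a node that discards a marked packet must already hold one.

\subsection{Wireless packet networks}

The argument above refers to the network only through (\ref{eqn:rate}). A
packet heard by several nodes is counted once in $N_Q$, and observation
(ii) asks only that one of its receivers lie outside the cut. The same
argument, word for word, therefore proves \cite[Theorem 2]{lmk08}.

\begin{Thm}
\label{thm:wireless}
Let $(\mathcal{H},z)$ be a lossy wireless packet network with source $s$
and sinks $T$, and let $\mathbb{F}_q$ be any fixed finite field. Suppose
that
\[
0 < R_t \le \min_{Q\in\mathcal{Q}(s,t)}
\sum_{\substack{(i,J)\in\mathcal{A} \\ i\in Q}}\
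\sum_{\substack{L\subset J \\ L\not\subset Q}} z_{iJL}
\]
for all $t\in T$, and let $0<\varepsilon<1$. Under the scheme of
Section~\ref{sec:scheme}, the probability that every sink $t$ recovers all
$K$ message packets by time $K/((1-\varepsilon)R_t)$ tends to $1$ as
$K\to\infty$.
\end{Thm}

\section{Error exponents for Poisson traffic with i.i.d.\ losses}
\label{sec:exponents}

The bound (\ref{eqn:main}) is sharp enough to give the exact decay of the
error probability $p_e$ at a sink. Suppose that the links are delay-free
and that the $A_{ij}$, or the $A_{iJL}$, are independent Poisson
processes. Then each $N_Q$ is a Poisson process of rate $z(Q)$. Let
$0<R<C$ and $\Delta=K/R$ as before, and put
\[
u := \max(R/C,\,1/q), \qquad E := C(1-u)+R\log u,
\]
with logarithms to base $e$.

For an upper bound on $p_e$, we use the device of Gallager~\cite{gal65}.
Write $u=q^{-\theta}$, so that $0<\theta\le1$. For nonnegative $x_I$, we
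have $\min(1,\sum_I x_I)\le\sum_I x_I^\theta$. The $m_b$ are independent,
so (\ref{eqn:main}) gives, for every $B>n$,
\[
p_e \le u^{-K}\sum_{|I|=B-n}\ \prod_{b\in I}\mathbb{E}[u^{m_b}].
\]
Moreover,
\[
\mathbb{E}[u^{m_b}]
\le \sum_{Q\in\mathcal{Q}(s,t)}
\mathbb{E}\bigl[u^{N_Q(\tau_b)-N_Q(\tau_{b-1})}\bigr]
\le 2^n e^{-C(1-u)\Delta/B}.
\]
Hence $\liminf(-\log p_e)/\Delta\ge(1-n/B)\,C(1-u)+R\log u$. Letting
$B\to\infty$, we see that this lower limit is at least $E$.

For a lower bound on $p_e$, take a cut $Q$ with $z(Q)=C$, and condition on
a schedule in which exactly $k:=\lceil uC\Delta\rceil\ge K$ packets cross
$Q$ by time $\Delta$. Once the first $K-1$ of them have been formed,
choose a nonzero $\mu$ orthogonal to their global encoding vectors. Each
later crossing packet is unmarked with conditional probability at least
$1/q$: the probability is $1/q$ if its sender holds a marked packet, and
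$1$ if not. Every packet held outside $Q$ is a linear combination of
crossing packets, so the sink fails if they are all unmarked. Therefore
\[
p_e \ge e^{-C\Delta}\,\frac{(C\Delta)^k}{k!}\,q^{-(k-K+1)}.
\]
By Stirling's formula,
\[
\limsup\frac{-\log p_e}{\Delta}
\le C-uC+uC\log u+(uC-R)\log q
= E+(uC-R)\log(uq),
\]
and the last term is zero by the choice of $u$. We conclude that
\begin{equation}
\lim_{K\to\infty}\frac{-\log p_e}{\Delta}=
\begin{cases}
C-R-R\log(C/R) & \text{if $C/q\le R<C$},\\
(1-1/q)\,C-R\log q & \text{if $0<R\le C/q$}.
\end{cases}
\label{eqn:exponent}
\end{equation}

The first expression is stated in \cite[Section V]{lmk08} for all rates.
For $R<C/q$, the second is strictly smaller, since $C(1-u)+R\log u$ has
its unique maximum over $u>0$ at $u=R/C$. A single link already shows that
a correction is needed. With probability $e^{-(1-1/q)C\Delta}$, no
received packet involves $w_1$, so the exponent cannot exceed $(1-1/q)C$,
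whereas the first expression tends to $C$ as $R\to0$. The derivation
in~\cite{lmk08} omits the event that enough innovative packets arrive but
the combinations chosen by the source have deficient rank. This does not
affect Theorems~\ref{thm:wireline} and~\ref{thm:wireless}.

\section{Conclusion}

The coding theorem for lossy packet networks follows from three
observations and a union bound. Because the proof works with cuts
throughout, broadcast links, cycles, and small fields need no separate
treatment, and the resulting bound is exponentially tight for Poisson
traffic. The proof does rely on nodes never losing what they have learned.
It would be interesting to find an equally short account of the rates
achieved when their memories are limited.

\appendices

\section{Formal argument for the converse}
\label{app:converse}

Consider any code, with messages uniform on $(\mathbb{F}_q^\lambda)^K$ and
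packet payloads in $\mathbb{F}_q^\lambda$. Condition on the schedule and
on any randomness of the code, including the headers, all of which are
independent of the message. What the nodes outside a cut $Q$ see by time
$\Delta$ is then a function of the payloads of the $N_Q(\Delta)$ packets
that cross $Q$. So the sink decodes correctly with conditional probability
at most $q^{\lambda(N_Q(\Delta)-K)}$. If $K/\Delta=R>z(Q)$, this tends to
$0$ almost surely by (\ref{eqn:rate}). Thus no rate above $C$ is
achievable.

\section{Formal argument for links with delay}
\label{app:delay}

For a link with delay, let $A$ count the receptions, and let $A'$ count
the injections of those packets that are eventually received. As in
\cite[Section III]{lmk08}, both processes have the average rate $z$ of the
link. On a hyperarc, we do this for each set of receivers, and $A$ counts
a packet when its last receiver gets it.

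At least $A(\tau_b)-A'(\tau_{b-1})$ packets on the link are both injected
and received within block $b$, and this quantity is almost surely
$z\Delta/B+o(\Delta)$. Count only such packets in the definition of $m_b$.
Then $\liminf m_b/\Delta\ge C/B$ almost surely, which is all that we used
of (\ref{eqn:blocks}). The rest of Section~\ref{sec:unicast} applies
without change, so Theorems~\ref{thm:wireline} and~\ref{thm:wireless} hold
for links with delay.

\end{document}
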